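# Transmission eigenvalues without regularity: Weyl law, real eigenvalues and completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Weyl law for the interior transmission eigenvalues of a symmetric elliptic operator of any even order on an arbitrary bounded open set. The refractive indices need only be bounded, measurable and uniformly positive, with a contrast of strict sign near each boundary point. We also obtain a remainder estimate and a Weyl-type lower bound for the real eigenvalues. We prove completeness of the generalized eigenfunctions in several nonsmooth settings. For the Laplacian these include planar Lipschitz domains with $L^\infty$ indices, and Lipschitz domains in $\mathbb R^3$ with indices continuous at the boundary.

## 1. Introduction

### 1.1. Setting

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a nonempty bounded open set, and let $D=-i\partial$. Consider an operator of order $m=2\ell\ge 2$,
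$$P=\sum_{|\alpha|,|\beta|\le\ell}D^\alpha a_{\alpha\beta}D^\beta,\qquad a_{\alpha\beta}=\overline{a_{\beta\alpha}}\in W^{\ell,\infty}(\mathbb R^d),$$
whose principal symbol satisfies $p(x,\xi)\ge c|\xi|^m$ with $c>0$. Up to sign, this includes every elliptic operator with real constant coefficients.

Let $n_1,n_2\in L^\infty(\Omega)$ be real with positive lower bounds, and put $V=n_2-n_1$. Our only other standing assumption is:

**(V)** Each point of $\partial\Omega$ has a neighbourhood $U$ such that, for some $c>0$, either $V\ge c$ a.e. in $U\cap\Omega$ or $V\le-c$ a.e. in $U\cap\Omega$.

The interior transmission problem is
$$(P-\lambda n_j)v_j=0\ \text{ in }\Omega\quad(j=1,2),\qquad v_2-v_1\in H_0^m(\Omega).$$
It is the eigenvalue problem for the non-selfadjoint operator
$$\mathcal Lv=(n_1^{-1}Pv_1,\ n_2^{-1}Pv_2)$$
in $\mathcal H=L^2(\Omega,n_1dx)\oplus L^2(\Omega,n_2dx)$, with domain
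$$\{v\in\mathcal H:\ Pv_j\in L^2(\Omega),\ v_2-v_1\in H_0^m(\Omega)\}.$$
The *root vectors*, or generalized eigenfunctions, are the elements of the spaces $\ker(\mathcal L-\lambda)^i$. The eigenvalue $0$ has infinite multiplicity and is not counted below. We write:

- $N(r)$ for the number of eigenvalues with $0<|\lambda|\le r$, with algebraic multiplicity;
- $N(r;\theta)$ for the number of these with $|\arg\lambda|\ge\theta$, where $\arg\lambda\in(-\pi,\pi]$;
- $N_+(r)$ for the number of eigenvalues in $(0,r]$, with geometric multiplicity.

Let $P_D$ be the Dirichlet realization of $P$, with form domain $H_0^\ell(\Omega)$. The operator $\mathcal L_0=n_1^{-1}P_D\oplus n_2^{-1}P_D$ is selfadjoint in $\mathcal H$. Let $N_D(r)$ count its eigenvalues $\le r$, and set
$$W_j=(2\pi)^{-d}\,\big|\{(x,\xi)\in\Omega\times\mathbb R^d:\ p(x,\xi)<n_j(x)\}\big|.$$

Finally, let $\delta(x)=\operatorname{dist}(x,\mathbb R^d\setminus\Omega)$ and fix $\kappa\in[0,1]$ such that
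$$|\{x\in\Omega:\delta(x)<r\}|\le Cr^\kappa\qquad(r>0).$$
One can always take $\kappa=0$. For Lipschitz domains one can take $\kappa=1$.

### 1.2. Previous results

Hitrik, Krupchyk, Ola and Päivärinta [1] considered constant coefficients, $n_1=1$, smooth $\partial\Omega$ and sufficiently smooth $V>0$ on $\overline\Omega$. Their main theorem assumes $m>d$ and $P\ge0$, and gives a transmission eigenvalue for an open dense set of $V$. They also proved $N(r)=O(r^2)$ for $m>d$, and completeness under a numerical range condition. Their result on infinitely many real eigenvalues for general $P$ in [2] is conditional.

The strongest results known to me concern second order operators.

* **Discreteness** with a sign condition only near the boundary is due to Sylvester [3]. See [4] for higher orders.
* **The Weyl law and completeness** for smooth data were obtained in [5, 6, 7]. For smooth data and $P=-\Delta$, the remainder is $O(r^{(d-1)/2+\varepsilon})$, by Petkov and Vodev [8] and Vodev [9].
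* **Lower regularity.** Fornerod and Nguyen [10] proved the Weyl law and completeness for a $C^3$ boundary, $C^2$ principal coefficients and $n_j\in C^1(\overline\Omega)$. The 2026 survey [11, §2.2] records this as the state of the art. Vodev [12] found eigenvalue-free regions for a $C^\infty$ boundary and indices that are Lipschitz near it, with more regular boundary values. The paper [13] treats a different problem, with two distinct principal parts satisfying complementing conditions.
* **Real eigenvalues.** For $P=-\Delta$ on a Lipschitz domain, with $V$ of one sign near the boundary, there are infinitely many; see [14] and [11, §2.2]. Serov and Sylvester [15] bounded their number from below for positive contrasts. Lakshtanov and Vainberg [16] obtained the constant $|W_2-W_1|$ for the Laplacian with a smooth index and a regular boundary.

### 1.3. New results

**Theorem 1 (Weyl law).** *With no further assumption on $\Omega,n_1,n_2$,*
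$$N(r)=(W_1+W_2+o(1))\,r^{d/m}\qquad(r\to\infty).$$
*For each $\theta>0$, $N(r;\theta)$ is both $o(r^{d/m})$ and $O(r^{(d-\kappa)/m})$.*

*Moreover, if $0<\beta<\kappa/2$ and $N_D(r)=(W_1+W_2)r^{d/m}+O(r^{(d-\beta)/m})$, then the same formula holds for $N(r)$.*

For example, let $P=-\Delta$ and let $\Omega,n_1,n_2$ be Lipschitz. Dirichlet–Neumann bracketing on cubes of side $r^{-1/4}$ gives the remainder $O(r^{d/2-1/4})$ for $N_D$. Hence $N$ has remainder $O(r^{d/2-1/4+\varepsilon})$.

**Theorem 2 (real eigenvalues).** *With no further assumption,*
$$N_+(r)\ge(|W_2-W_1|-o(1))\,r^{d/m}.$$

We call $n_j$ *continuous at the boundary* if it has an essential limit at every point of $\partial\Omega$. It may be discontinuous at every point of $\Omega$.

**Theorem 3 (completeness).** *The root vectors of $\mathcal L$, including those at $0$, span a dense subspace of $\mathcal H$ if*

* *(a) $m\ge2(d-\kappa)$.*

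*If $n_1,n_2$ are continuous at the boundary, the same holds in each of the following cases:*

* *(b) $m>d-\kappa$;*
* *(c) $m=d-\kappa$, and Hardy's inequality $\|u/\delta\|\le C\|\nabla u\|$ holds on $H_0^1(\Omega)$;*
* *(d) $\Omega$ is of class $C^1$, with $m$ and $d$ arbitrary.*

Lipschitz domains satisfy Hardy's inequality. So for the Laplacian, (a) covers all planar Lipschitz domains with $L^\infty$ indices, and (c) covers all Lipschitz domains in $\mathbb R^3$. In these cases Theorem 3 answers the completeness question raised in [14].

In the setting of [1] we obtain the following.

**Corollary 4.** *Let $P$ be elliptic with real constant coefficients, normalized so that $p>0$. Let $n_1=1$ and $n_2=1+V$, where $V\in L^\infty(\Omega)$ and $V\ge c>0$. For every such $V$, all $m,d$ and every bounded open $\Omega$, there are infinitely many real transmission eigenvalues, and the Weyl law holds. In each case of Theorem 3, the generalized eigenstates of [1] are complete in $L^2(\Omega)$. In particular they are always complete under the standing hypotheses of [1].*

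For smooth data our remainder is weaker than that of [8, 9]. We do not prove completeness for general $L^\infty$ indices when $m<2(d-\kappa)$.

**Method.** Earlier proofs of the Weyl law use estimates for $\lambda$ close to the positive axis, and these require regularity. For Theorems 1 and 2 we estimate the resolvent only on the negative axis. We show that $R=t(\mathcal L+t)^{-1}$ differs from its selfadjoint Dirichlet analogue $R_0$ by an approximate projection concentrated at the boundary. The polynomial $x(1-x)$ annihilates projections, so $R(1-R)$ is close to $R_0(1-R_0)$ in a Schatten norm. This suffices to compare their eigenvalues.

## 2. Notation and standard tools

Throughout, $h>0$ is small, $t=h^{-m}$ and $P_h=h^mP$. Constants are independent of $h$, and "bounded" means bounded uniformly in $h$.

Sobolev norms are semiclassical: $\|u\|_{H^j}=\|\langle hD\rangle^ju\|$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and elements of $H_0^j=H^j_0(\Omega)$ are extended by zero. The space $H^{-j}(\Omega)$ is the antidual of $H_0^j$. For $v\in L^2(\Omega)$, $Pv\in H^{-m}(\Omega)$ is defined by duality. We write $\|K\|_s$ for the norm in the Schatten class $\mathfrak S_s$.

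The operator $P$ is selfadjoint on $H^m(\mathbb R^d)$. The elliptic estimate and Gårding's inequality read
$$\|u\|_{H^m}\le C(\|P_hu\|+\|u\|),\qquad \langle P_hu,u\rangle\ge c\||hD|^\ell u\|^2-Ch^m\|u\|^2.\tag{1}$$
Extend $n_j$ by $1$ outside $\Omega$. Then $n_j^{-1}P_h$ is selfadjoint in $L^2(\mathbb R^d,n_jdx)$ and bounded below by $-Ch^m$. Thus, for fixed $\zeta\notin[0,\infty)$,
$$(P_h-\zeta n_j)^{-1}\ \text{ is bounded }\ L^2(\mathbb R^d)\to H^m(\mathbb R^d)\ \text{ and }\ H^{-m}(\mathbb R^d)\to L^2(\mathbb R^d).\tag{2}$$
For fixed $\chi\in C_c^\infty(\mathbb R^d)$, Leibniz's rule and duality give
$$[P_h,\chi]=O(h):H^j\to H^{j-m},\qquad j=0,\ell,m.\tag{3}$$

We use the following classical results.

**(T1)** *Dirichlet Weyl law* [17]. On any bounded open set, $n_j^{-1}P_D$ has $(W_j+o(1))r^{d/m}$ eigenvalues $\le r$.

**(T2)** *Kato–Seiler–Simon inequality* [18, Theorem 4.1]. For $2\le s<\infty$,
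$$\|f(x)g(hD)\|_s\le(2\pi h)^{-d/s}\|f\|_{L^s}\|g\|_{L^s}.$$

**(T3)** *Schur decomposition* [19, §I.4]. Let $X$ be compact, with nonzero eigenvalues $\tau_i$ repeated according to algebraic multiplicity. There is an orthonormal system $(e_i)$ such that $\tau_i=\langle Xe_i,e_i\rangle$ and $X-\sum\tau_i\langle\cdot,e_i\rangle e_i$ is quasinilpotent.

**(T4)** *Matsaev's theorem* [20, §III.6]. If $K$ is compact and quasinilpotent and $1<s<\infty$, then $\|\operatorname{Re}K\|_s\le C_s\|\operatorname{Im}K\|_s$.

**(T5)** *Regularized determinants* [21, §XI.9]. For an integer $k\ge1$, $\det_k(1+K)$ is holomorphic in $K\in\mathfrak S_k$ and equals $1$ at $K=0$. It is nonzero exactly when $1+K$ is invertible, and then
$$|{\det}_k(1+K)|\,\big(1+\|(1+K)^{-1}\|\big)\le\exp\big(C_k(1+\|K\|_k^k)\big).$$

**(T6)** *Spectral flow* [22]. For a norm-continuous path $S_y$ of bounded selfadjoint Fredholm operators, the spectral flow is the net number of eigenvalues crossing $0$. It is additive and invariant under homotopies with fixed endpoints. If only finitely many $S_y$ are noninvertible, its modulus is at most $\sum_y\dim\ker S_y$.

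## 3. The resolvent on the negative axis

Put
$$Q_j=P_h+n_j,\qquad G_j=(h^mP_D+n_j)^{-1},\qquad Z_j=\{z\in L^2(\Omega):Q_jz=0\}.$$
By (1), $G_j\ge0$ and $G_j:H^{-\ell}(\Omega)\to H_0^\ell$ is bounded. By (2), $\|u\|_{H^m}\le C\|Q_ju\|$ on $H_0^m$. Hence $Q_jH_0^m$ is closed and equals $Z_j^\perp$. Let $\Pi_j$ be the orthogonal projection of $L^2(\Omega)$ onto $Z_j$.

Fix a nonnegative mollifier $\vartheta$ supported in the open unit ball, and write $\vartheta_h=h^{-d}\vartheta(\cdot/h)$. Set $\phi=\vartheta_h*(\delta/h-2)_+$. Then
$$0\le\phi\in C_c^\infty(\Omega),\qquad\phi\ge\delta/h-3,\qquad|(h\partial)^\alpha\phi|\le C_\alpha\quad(\alpha\ne0).$$

**Lemma 5.** *There is $\mu_0>0$ such that $\|e^{\mu_0\phi}z\|\le2\|z\|$ for $z\in Z_j$, and such that $e^{\mu\phi}G_je^{-\mu\phi}:L^2\to H_0^\ell$ is bounded for $|\mu|\le\mu_0$.*

*Proof.* Let $\psi=e^{\mu_0\phi}-1\in C_c^\infty(\Omega)$, and let $y\in H^m(\mathbb R^d)$ solve $(P_h+n_j)y=\psi z$. Since $\psi y\in H_0^m$,
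$$0=\langle z,Q_j(\psi y)\rangle=\|\psi z\|^2+\langle z,[P_h,\psi]y\rangle.$$
For $\alpha\ne0$ and $\mu_0\le1$ we have $|(h\partial)^\alpha\psi|\le C\mu_0e^{\mu_0\phi}$. By (2), $\|y\|_{H^m}\le C\|\psi z\|$. Hence $\|\psi z\|\le C\mu_0\|e^{\mu_0\phi}z\|$, which gives the first claim once $C\mu_0\le1/2$.

The quadratic form of $e^{\mu\phi}Q_je^{-\mu\phi}$ on $H_0^\ell$ differs from that of $Q_j$ by $O(|\mu|)\|u\|_{H^\ell}^2$. It is therefore uniformly coercive for small $|\mu|$, which gives the second claim. ∎

**Lemma 6.** *The mutually adjoint maps $\Pi_2V:Z_1\to Z_2$ and $\Pi_1V:Z_2\to Z_1$ have bounded inverses.*

*Proof.* By (V), $\partial\Omega$ splits into two disjoint compact sets according to the sign of $V$. So there are real $\chi_\pm\in C_c^\infty(\mathbb R^d)$ such that $\chi_+^2+\chi_-^2=1$ near $\partial\Omega$ and $\pm V\ge c$ on $\Omega\cap\operatorname{supp}\chi_\pm$. Put $\sigma=\chi_+^2-\chi_-^2$.

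Since $Q_2-Q_1=V$ and $G_1-G_2=G_1VG_2=G_2VG_1$, the formulas
$$z_2=z_1-G_2Vz_1,\qquad z_1=z_2+G_1Vz_2$$
define mutually inverse bounded maps between $Z_1$ and $Z_2$. Take such a pair with $\|z_1\|=1$, and set $a=\chi_+z_2$, $b=\chi_-z_1$. By (3), $[G_j,\chi_\pm]=O(h)$ on $L^2$, so
$$\chi_+z_1=a+G_1Va+O(h),\qquad\chi_-z_2=b-G_2Vb+O(h).$$
Lemma 5 gives $\|\chi_+z_1\|^2+\|\chi_-z_1\|^2=1+o(1)$, and thus $\|a\|^2+\|b\|^2\ge c$. Using $G_j\ge0$, we obtain
$$\operatorname{Re}\langle Vz_1,\sigma z_2\rangle=\langle Va,a\rangle-\langle Vb,b\rangle+\langle G_1Va,Va\rangle+\langle G_2Vb,Vb\rangle+O(h)\ge c'>0.\tag{4}$$

For $u\in H_0^m$,
$$|\langle\sigma z_j,Q_ju\rangle|=|\langle z_j,[\sigma,P_h]u\rangle|\le Ch\|Q_ju\|.$$
Hence $\sigma z_j=\Pi_j\sigma z_j+O(h)$. Now (4) gives $\|\Pi_2Vz_1\|\ge c''$ and $\|\Pi_1Vz_2\|\ge c''$ with $c''>0$. Thus the operator and its adjoint are both bounded below. ∎

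Define $\mathcal T(\zeta):H_0^m\times L^2\to H^{-m}(\Omega)\times L^2$ by
$$\mathcal T(\zeta)(u,v)=\big((P_h-\zeta n_1)v,\ (P_h-\zeta n_2)u-Vv\big).$$
This is the triangular form used in [3]. For $\zeta\ne0$, the equation $(h^m\mathcal L-\zeta)(v_1,v_2)=(g_1,g_2)$ is equivalent to
$$\mathcal T(\zeta)\Big(\frac{v_2-v_1}{\zeta},\,v_1\Big)=\Big(n_1g_1,\ \frac{n_2g_2-n_1g_1}{\zeta}\Big).\tag{5}$$

**Proposition 7.** *The operator $R=(1+h^m\mathcal L)^{-1}$ exists and is bounded. The map $g\mapsto(Rg)_2-(Rg)_1$ is bounded from $\mathcal H$ to $H_0^m$. The resolvent of $\mathcal L$ is meromorphic on $\mathbb C$, and the nonzero eigenvalues have finite algebraic multiplicity. In particular $N(r)<\infty$.*

*Proof.* We solve $Q_1v=f$, $Q_2u-Vv=g$. The map $Q_1:L^2\to H^{-m}(\Omega)$ has a bounded right inverse, because its adjoint is bounded below. So the first equation means $v=v^0+z$, where $\|v^0\|\le C\|f\|_{H^{-m}}$ and $z\in Z_1$ is free.

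The second equation has a solution $u\in H_0^m$, necessarily unique, exactly when
$$\Pi_2Vz=-\Pi_2(g+Vv^0).$$
By Lemma 6 this determines $z$, and $\mathcal T(-1)$ has a bounded inverse. The first two claims follow from (5).

Now fix $h$. The difference $\mathcal T(\zeta)-\mathcal T(-1)$ is compact, since the embeddings $H_0^m\subset L^2\subset H^{-m}(\Omega)$ are compact. By the analytic Fredholm theorem, $\mathcal T(\zeta)^{-1}$ is meromorphic on $\mathbb C$ with principal parts of finite rank. The remaining claims follow from (5). ∎

## 4. Comparison with the Dirichlet problem

Set
$$R_0=(1+h^m\mathcal L_0)^{-1}=G_1n_1\oplus G_2n_2,\qquad B=R-R_0,$$
$$T=R(1-R),\qquad A=R_0(1-R_0).$$
The operator $A$ is compact and selfadjoint, and $-Ch^m\le A\le1/4$. The contribution of the boundary will be measured by
$$M=1+h^{-d}\int_\Omega(1+\delta/h)^{-2}dx.$$
Dominated convergence and a dyadic decomposition in $\delta$ give, respectively,
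$$M=o(h^{-d}),\qquad M=O(h^{\kappa-d}).\tag{6}$$

Fix $k=d+1$. For $1\le j\le k$, let $\mathcal N_j$ be the class of $h$-dependent operators with
$$\|K\|_{k/j}\le CM^{j/k},$$
and let $\mathcal N_0$ be the class of bounded operators. These classes are closed under sums and adjoints. By Hölder's inequality, $\mathcal N_i\mathcal N_j\subset\mathcal N_{i+j}$ for $i+j\le k$.

**Proposition 8.** *The operators $R_0B$, $BR_0$, $B^2-B$ and $T-A$ belong to $\mathcal N_1$. Moreover, $\|T^k-A^k\|_s^s\le C_sM$ for every $s\ge1$.*

*Proof.* **Step 1: $B$ is concentrated at the boundary.** Let $\Pi$ be the orthogonal projection of $\mathcal H$ onto $Z=Z_1\oplus Z_2$. Both $Rg$ and $R_0g$ solve $Q_jv_j=n_jg_j$, so $Bg\in Z$. The complement $Z^\perp$ consists of the pairs $(n_1^{-1}Q_1u_1,n_2^{-1}Q_2u_2)$ with $u_j\in H_0^m$. Both $R$ and $R_0$ send such a pair to $(u_1,u_2)$. Hence
$$B=\Pi B\Pi.$$

**Step 2: Schatten estimates.** Apply (T2) to $1_\Omega e^{-\mu\phi}\langle hD\rangle^{-1}$, using $k>d$. For fixed $\mu>0$ this gives
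$$e^{-\mu\phi}S\in\mathcal N_1\quad\text{whenever $S$ is a bounded map into }H_0^1.\tag{7}$$
By Lemma 5 and duality, $\Pi e^{\mu\phi}$ and $\Pi_je^{\mu\phi}$ are bounded for $0\le\mu\le\mu_0$. Take $\mu=\mu_0/k$. For $1\le j\le k$,
$$\Pi R_0^j=(\Pi e^{j\mu\phi})\,(e^{-j\mu\phi}R_0e^{(j-1)\mu\phi})\cdots(e^{-\mu\phi}R_0).$$
Each of the last $j$ factors lies in $\mathcal N_1$, by Lemma 5 and (7). Consequently
$$\Pi R_0^j,\ R_0^j\Pi,\ \Pi A^j,\ A^j\Pi\in\mathcal N_j\qquad(0\le j\le k).\tag{8}$$
In particular $R_0B,BR_0\in\mathcal N_1$.

**Step 3: $B$ is almost a projection.** Let $g=Rf$ and $v=Rg$. From $Q_jv_j=n_jg_j$ we get
$$Q_1(v_2-v_1)=n_1(g_2-g_1)-V(v_2-g_2).$$
Since $v_2-v_1\in H_0^m$, the projection $\Pi_1$ annihilates the left side. Thus
$$\Pi_1V\big((R^2-R)f\big)_2=\Pi_1n_1\big((Rf)_2-(Rf)_1\big).$$
As an operator acting on $f$, the right side is in $\mathcal N_1$. This follows from Proposition 7, (7) and the boundedness of $\Pi_1e^{\mu\phi}$.

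Let $X_j:\mathcal H\to Z_j$ be the components of $B^2-B$. By (8), $B^2-B-(R^2-R)\Pi\in\mathcal N_1$. Hence $\Pi_1VX_2\in\mathcal N_1$, and Lemma 6 gives $X_2\in\mathcal N_1$. Interchanging the indices gives $X_1\in\mathcal N_1$. Therefore $B^2-B\in\mathcal N_1$, and
$$Y:=T-A=(B-B^2)-R_0B-BR_0\in\mathcal N_1.$$

**Step 4: powers.** By Step 1,
$$Y=\Pi(B-B^2)\Pi-R_0\Pi B\Pi-\Pi B\Pi R_0.$$
So (8) gives $A^iYA^j\in\mathcal N_{i+j+1}$ whenever $i+j+1\le k$. Each word in the expansion of $(A+Y)^k-A^k$ is a product of such blocks, of total length $k$. Hence $\|T^k-A^k\|_1\le CM$. Since $T^k-A^k$ is also bounded, the estimate for $s\ge1$ follows. ∎

## 5. Proof of Theorem 1

For compact $X$ and $x>0$, let $\nu(x,X)$ be the number of eigenvalues of $X$ with real part $>x$, with algebraic multiplicity. The next lemma adapts Kahan's argument for nearly Hermitian matrices [23].

**Lemma 9.** *Let $X$ and $X_0=X_0^*$ be compact, and let $1<s<\infty$, $\varepsilon>0$ and $b=\varepsilon^{-s}\|X-X_0\|_s^s$. At most $b$ eigenvalues $\tau$ of $X$ satisfy $|\operatorname{Im}\tau|>\varepsilon$. For $x>\varepsilon$,*
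$$\nu(x+\varepsilon,X_0)-C_sb\le\nu(x,X)\le\nu(x-\varepsilon,X_0)+C_sb.$$

*Proof.* By (T3), write $X=X'+K$ with $X'=\sum\tau_i\langle\cdot,e_i\rangle e_i$ and $K$ quasinilpotent. Since $\operatorname{Im}\tau_i=\langle(\operatorname{Im}X)e_i,e_i\rangle$,
$$\|\operatorname{Im}X'\|_s\le\|\operatorname{Im}X\|_s\le\|X-X_0\|_s.$$
This proves the first claim and gives $\|\operatorname{Im}K\|_s\le2\|X-X_0\|_s$.

By (T4), $\|\operatorname{Re}X'-X_0\|_s\le C_s\|X-X_0\|_s$. So the selfadjoint operator $\operatorname{Re}X'-X_0$ is the sum of one of norm $\le\varepsilon$ and one of rank $\le C_sb$. Since $\nu(x,X)=\nu(x,\operatorname{Re}X')$, the min–max principle finishes the proof. ∎

Let $\tau(\zeta)=\zeta/(1+\zeta)^2$. By polynomial spectral mapping, the nonzero eigenvalues of the compact operator $T$, with algebraic multiplicities, are the numbers $\tau(\lambda/t)$, where $\lambda$ runs over the nonzero eigenvalues of $\mathcal L$. The same relation holds between $A$ and $\mathcal L_0$.

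On the Riemann sphere, the fibres of $\tau$ are the sets $\{\zeta,1/\zeta\}$, and $\tau^{-1}([0,1/4])=[0,\infty]$.

**Eigenvalues away from the positive axis.** Apply Lemma 9 to $\pm T$ and $\pm A$ with $s=k$. For each fixed $\eta>0$,
$$\text{all but $O(M)$ nonzero eigenvalues of $T$ lie within distance $\eta$ of }[0,1/4].\tag{9}$$
On the compact set $\{1/2\le|\zeta|\le2,\ |\arg\zeta|\ge\theta\}$, the function $\tau$ stays away from $[0,1/4]$. Hence
$$N(2t;\theta)-N(t/2;\theta)=O(M).$$
Summing over $2t=r,r/4,r/16,\dots$ and using (6) proves both bounds for $N(r;\theta)$.

**The full count.** Define a continuous function $\Lambda:\mathbb C\to[1,\infty]$ by
$$\Lambda(\tau(\zeta))=\max(|\zeta|,|\zeta|^{-1}).$$
Then $N(2t)-N(t/2)$ lies between the number of eigenvalues of $T$ with $\Lambda<2$ and the number with $\Lambda\le2$.

The function $\Lambda$ is strictly decreasing on $[0,1/4]$, and $\Lambda(2/9)=2$. Put $x_*=(2/9)^k$. For $z$ near $2/9$ we have $\Lambda(z)=|g(z^k)|$, where $g$ is the local inverse of $\zeta\mapsto\tau(\zeta)^k$ at $\zeta=2$. It is holomorphic near $x_*$ and real on the real axis, with $g(x_*)=2$ and $g'(x_*)<0$.

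Consequently there are $\eta,C_1>0$ such that, whenever $\operatorname{dist}(z,[0,1/4])\le\eta$,
$$\begin{aligned}\operatorname{Re}z^k>x_*+C_1|\operatorname{Im}z^k|&\ \Longrightarrow\ \Lambda(z)<2,\\ \operatorname{Re}z^k<x_*-C_1|\operatorname{Im}z^k|&\ \Longrightarrow\ \Lambda(z)>2.\end{aligned}\tag{10}$$
Near $2/9$ this follows from the mean value theorem. Near the rest of $[0,1/4]$ it follows by continuity and compactness.

Fix $s>1$ and let $\varepsilon>0$ be small, possibly depending on $h$. By (9), Proposition 8 and Lemma 9, all but $O(\varepsilon^{-s}M)$ nonzero eigenvalues $z$ of $T$ satisfy both $\operatorname{dist}(z,[0,1/4])\le\eta$ and $|\operatorname{Im}z^k|\le\varepsilon$. Apply (10), and then Lemma 9 to $T^k$ and $A^k$. This gives
$$\nu(x_*+C\varepsilon,A^k)-C\varepsilon^{-s}M\le N(2t)-N(t/2)\le\nu(x_*-C\varepsilon,A^k)+C\varepsilon^{-s}M.$$
For $x$ near $x_*$, $\nu(x,A^k)$ counts the eigenvalues of $\mathcal L_0$ in $(t/g(x),\,tg(x))$. We conclude that
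$$\begin{aligned}N(2t)-N(t/2)&\le N_D(2te^{C\varepsilon})-N_D(te^{-C\varepsilon}/2)+C\varepsilon^{-s}M,\\ N(2t)-N(t/2)&\ge N_D(2te^{-C\varepsilon})-N_D(te^{C\varepsilon}/2)-C\varepsilon^{-s}M.\end{aligned}\tag{11}$$

Divide by $t^{d/m}=h^{-d}$, let $t\to\infty$, and then let $\varepsilon\to0$. By (T1) and (6),
$$N(r)-N(r/4)=(W_1+W_2)(1-4^{-d/m})r^{d/m}+o(r^{d/m}).$$
Summing over $r,r/4,\dots$ gives the Weyl law.

For the remainder, take $\varepsilon=h^\beta$ and $s=\kappa/\beta-1>1$ in (11). Then $\varepsilon h^{-d}$, $\varepsilon^{-s}M$ and the assumed remainder for $N_D$ are all $O(h^{\beta-d})$. The same summation completes the proof. ∎

## 6. Proof of Theorem 2

As in [16], we count real eigenvalues with signs. Let $J(v_1,v_2)=(-v_1,v_2)$. For $v$ in the domain of $\mathcal L$ and $u=v_2-v_1$,
$$\langle J\mathcal Lv,v\rangle_{\mathcal H}=2\operatorname{Re}\langle Pu,v_1\rangle+\langle Pu,u\rangle\in\mathbb R.$$
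Thus $J\mathcal L$ is symmetric. It follows that $R^*=JRJ$ and that $JT$ is selfadjoint. Also, $J$ commutes with $A=A_1\oplus A_2$.

For $x>0$ put
$$S(x)=J(x-T),\qquad S_0(x)=J(x-A).$$
These operators lie in the convex set $\{xJ+K:x>0,\ K=K^*\text{ compact}\}$ of selfadjoint Fredholm operators. Within this set, spectral flow depends only on the endpoints of a path.

**Claim.** *For fixed $x\in(2/9,1/4)$, the flow from $S_0(x)$ to $S(x)$ is $o(h^{-d})$.*

Fix a small $\varepsilon>0$. Define $S'$ by replacing $S_0(x)$ with the identity on the spectral subspace of $A$ for $(x-2\varepsilon,x+2\varepsilon)$. Then $\|(S')^{-1}\|\le1/(2\varepsilon)$. By (T1), $F'=S_0(x)-S'$ has rank at most $(C\varepsilon+o(1))h^{-d}$.

By Proposition 8, we can write $S(x)=S'+E+F$ with $E,F$ selfadjoint and compact,
$$\|E\|\le\varepsilon,\qquad\operatorname{rank}F\le\operatorname{rank}F'+C\varepsilon^{-k}M.$$
Join $S'+F'$, $S'$, $S'+E$ and $S'+E+F$ by segments. The middle segment consists of invertible operators. On the first segment, the kernels of $S'+yF'$ are eigenspaces of $(S')^{-1}F'$ for the distinct nonzero eigenvalues $-1/y$. Their dimensions therefore sum to at most $\operatorname{rank}F'$. Likewise, the last segment contributes at most $\operatorname{rank}F$.

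By (T6) and (6), the flow has modulus at most $(C\varepsilon+o(1))h^{-d}$. Since $\varepsilon$ is arbitrary, the claim follows.

Now fix $2/9<x_0<x_1<1/4$, and let $I=\tau^{-1}([x_0,x_1])\subset(1/2,2)$. Along $S_0(x)$, $x_0\le x\le x_1$, the eigenvalues of $A_2$ give upward crossings and those of $A_1$ give downward crossings. By (T1) the flow is
$$(W_2-W_1)\,h^{-d}\int_I\tfrac dm\,\zeta^{d/m-1}\,d\zeta+o(h^{-d}).$$
By the claim, the same formula holds for the path $S(x)$.

For $x\in[x_0,x_1]$, the equation $\tau(\zeta)=x$ has two distinct positive roots $\zeta,1/\zeta$, and
$$\ker S(x)=\ker(\mathcal L-t\zeta)\oplus\ker(\mathcal L-t/\zeta).$$
So by (T6), $N_+(2t)-N_+(t/2)$ is at least the modulus of the flow. Letting $t\to\infty$, and then $x_0\downarrow2/9$ and $x_1\uparrow1/4$, gives
$$N_+(r)-N_+(r/4)\ge|W_2-W_1|(1-4^{-d/m})r^{d/m}-o(r^{d/m}).$$
Summation over $r,r/4,\dots$ proves the theorem. ∎

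## 7. Completeness

Suppose that $f\in\mathcal H$ is orthogonal to all root vectors, and fix $g\in\mathcal H$. At each pole of the resolvent, the principal part has its range in the root space. Hence
$$\Phi(\lambda)=\langle(\mathcal L-\lambda)^{-1}g,f\rangle_{\mathcal H}$$
is entire. It suffices to prove that $\Phi=0$ for all $g$, because $\mathcal L$ is densely defined.

We follow the Phragmén–Lindelöf scheme of Keldysh and Agmon [24]. The gain here is that the order of $\Phi$ is controlled by the size of the boundary layer rather than by the volume of $\Omega$.

### 7.1. The order of $\Phi$

**Proposition 10.** *For small $h$, $\log|\Phi(\lambda)|\le CM$ on the circle $|\lambda|=h^{-m}$. Hence $\Phi$ has order at most $\rho=(d-\kappa)/m$.*

*Proof.* Put $F(w)=\Phi(t(w-1))$. Away from the eigenvalues,
$$F(w)=t^{-1}\langle R(1-wR)^{-1}g,f\rangle_{\mathcal H}.$$
For small $h$ we have $0\le R_0\le2$. For $w\notin[1/2,\infty)$ define
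$$E(w)=\Big(1+\frac{w}{1-w}B\Big)(1-wR_0)^{-1}.$$
Since $1-wR=(1-wR_0)(1-wB)-w^2R_0B$, we have
$$E(w)(1-wR)=1+K(w),\qquad K(w)=\frac{w^2}{1-w}(B-B^2)-w^2E(w)R_0B.$$

The map $w=2\omega/(1+\omega)^2$ takes the unit disc conformally onto $\mathbb C\setminus[1/2,\infty)$. For $0\le x\le2$,
$$1-wx=\frac{1+(2-2x)\omega+\omega^2}{(1+\omega)^2},$$
and both zeros of the numerator lie on the unit circle. So $|w|$ and $|1-wx|^{-1}$ are at most $4(1-|\omega|)^{-2}$. By Proposition 8,
$$\|E\|\le C(1-|\omega|)^{-6},\qquad\|K\|_k^k\le CM(1-|\omega|)^{-10k}.$$

Regard $F$ and $\mathcal D=\det_k(1+K)$ as holomorphic functions of $\omega$. Note that $\mathcal D(0)=1$. Outside a discrete set, $(1-wR)^{-1}=(1+K)^{-1}E$. So (T5) and continuity give
$$\log^+|\mathcal D|+\log^+|\mathcal DF|\le CM(1-|\omega|)^{-10k}.$$
By Jensen's formula, the mean of $\log^+|1/\mathcal D|$ over $|\omega|=r$ is at most the mean of $\log^+|\mathcal D|$. Hence the mean of $\log^+|F|$ is at most $CM(1-r)^{-10k}$. Poisson's inequality with $r=(1+|\omega|)/2$ now gives
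$$\log|F|\le CM(1-|\omega|)^{-q},\qquad q=10k+1.$$
If $|w|\le4$, then $\omega$ stays away from $-1$, and so $\operatorname{dist}(w,[1/2,\infty))\le C(1-|\omega|)$. Therefore
$$\log|F(w)|\le CM\operatorname{dist}(w,[1/2,\infty))^{-q}\qquad(|w|\le4).\tag{12}$$

This gives the required bound on $|w-1|=1$, except near $w=2$. There we use a classical barrier argument. Consider the rhombus with diagonal $[1,3]$ whose sides make the angle $\pi/(3q)$ with the real axis. Inside it,
$$H(w)=\operatorname{Re}\big[(w-1)^{-q}+(3-w)^{-q}\big]$$
is harmonic and satisfies $H\ge\frac12(|w-1|^{-q}+|w-3|^{-q})$.

By (12), $\log|F|\le C'MH$ on the sides. At the vertices $1$ and $3$, $H\to+\infty$ while $F$ stays finite. By the maximum principle, $\log|F|\le C'MH$ in the whole rhombus. Thus $\log|F|\le C''M$ in a fixed neighbourhood of $2$. The bound on the order follows from (6). ∎

### 7.2. Rays on which the resolvent decays

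Call a unit complex number $\zeta$ *good* if $\|(\mathcal L-t\zeta)^{-1}\|\le C/t$ for all large $t$. By a Neumann series, the good directions form an open subset of the unit circle. By Proposition 7, $-1$ is good.

For distinct constants $c_1,c_2>0$, put
$$\mathfrak b(u,\varphi)=\langle(P_h-\zeta c_2)u,\ (P_h-\bar\zeta c_1)\varphi\rangle,$$
and consider the estimate
$$\|u\|_{H^m}\le C\sup_{0\ne\varphi\in H_0^m}\frac{|\mathfrak b(u,\varphi)|}{\|\varphi\|_{H^m}}\qquad(u\in H_0^m,\ h\text{ small}).\tag{13}$$

**Lemma 11.** *Let $n_1,n_2$ be continuous at the boundary, and let $|\zeta|=1$, $\zeta\ne1$. If (13) holds for each pair of distinct $c_1,c_2>0$, then $\zeta$ is good.*

*Proof.* The operator $\mathcal T(\zeta)$ has index zero. By (5), it therefore suffices to prove
$$\|(u,v)\|_{H^m\times L^2}\le C\|\mathcal T(\zeta)(u,v)\|_{H^{-m}\times L^2}.\tag{14}$$
First let $n_j=c_j$ be constant, and write $\mathcal T(\zeta)(u,v)=(f_1,f_2)$. Then
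$$(P_h-\zeta c_1)(P_h-\zeta c_2)u=Vf_1+(P_h-\zeta c_1)f_2,\qquad Vv=(P_h-\zeta c_2)u-f_2.$$
So (13) gives (14).

In general, let $c_j$ be the limits of $n_j$ at $x_0\in\partial\Omega$. They are distinct by (V). By perturbation, (14) holds for pairs supported in a sufficiently small ball about $x_0$. By (2), it also holds for pairs supported in a fixed compact subset of $\Omega$. Combine these estimates with a fixed finite partition of unity on $\overline\Omega$. The commutators are $O(h)$ by (3) and can be absorbed. ∎

**Lemma 12.** *Let $|\zeta|=1$. Estimate (13) holds in each of the following cases:*

1. *$\operatorname{Re}\zeta<0$;*
2. *$\zeta=\pm i$ and $\Omega$ satisfies Hardy's inequality;*
3. *$\zeta\ne1$ and $\Omega$ is of class $C^1$.*

*Proof.* We have
$$\mathfrak b(u,u)=\|P_hu\|^2-\zeta(c_1+c_2)\langle P_hu,u\rangle+\zeta^2c_1c_2\|u\|^2.\tag{15}$$

**Case 1.** By (1),
$$\operatorname{Re}\big(-\bar\zeta\,\mathfrak b(u,u)\big)=|\operatorname{Re}\zeta|\big(\|P_hu\|^2+c_1c_2\|u\|^2\big)+(c_1+c_2)\langle P_hu,u\rangle\ge c\|u\|_{H^m}^2.$$

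**Case 2.** Suppose that (13) fails. Then, along a sequence $h\to0$, there are $u\in H^m_0$ with $\|u\|_{H^m}=1$ for which the supremum in (13) tends to $0$.

The imaginary part of (15) gives $\langle P_hu,u\rangle\to0$. By (1) and interpolation, $\|h\nabla u\|\to0$. Hardy's inequality then gives $\|u\|_{L^2(\{\delta\le3h\})}\to0$.

Put
$$u_*=\vartheta_h*u,\qquad\chi=\vartheta_h*1_{\{\delta>2h\}},\qquad\varphi=\chi u_*\in C_c^\infty(\Omega).$$
For $\alpha\ne0$, both $\|u_*-u\|$ and $\|(hD)^\alpha u_*\|$ are at most $C\|h\nabla u\|$. Also, $(hD)^\alpha\chi$ is bounded, and $\chi=1$ where $\delta>3h$. It follows that $\|\varphi-u\|\to0$ and $\|(hD)^\alpha\varphi\|\to0$ for $1\le|\alpha|\le m$. In particular, $\varphi$ is bounded in $H^m$ and $P_h\varphi\to0$. Therefore
$$o(1)=\mathfrak b(u,\varphi)=\langle(P_h-\zeta(c_1+c_2))u,P_h\varphi\rangle-c_1c_2\langle u,\varphi\rangle=-c_1c_2\|u\|^2+o(1).$$
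So $\|u\|\to0$, and (15) gives $\|P_hu\|\to0$. This contradicts (1).

**Case 3.** We first treat the model form $\mathfrak b_0$ on the half-space $\mathbb R_+^d=\{x_d>0\}$, with $P$ replaced by $p(x_0,D)$. By scaling, take $h=1$. Its symbol is
$$a(\xi)=(p(x_0,\xi)-\zeta c_1)(p(x_0,\xi)-\zeta c_2).$$
As a polynomial in $\xi_d$, it has no real roots. Deforming $\zeta$ to $-1$ shows that it has $m$ roots in each half-plane. By ellipticity, homogeneity in $(\xi,|\zeta|^{1/m})$ and compactness, every root $z$ satisfies $|\operatorname{Im}z|\ge c\langle\xi'\rangle$ and $|z|\le C\langle\xi'\rangle$.

Thus $a=a_+a_-$ with $|a_\pm|\asymp\langle\xi\rangle^m$, where $a_\pm$ has its roots in $\pm\operatorname{Im}\xi_d>0$. The multiplier $a_+/\overline{a_-}$ extends to a bounded holomorphic function of $\xi_d$ in the lower half-plane. By the Paley–Wiener theorem it preserves $H_0^m(\mathbb R_+^d)$. With the unitary Fourier transform, the choice $\hat\varphi=(a_+/\overline{a_-})\hat u$ gives
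$$\mathfrak b_0(u,\varphi)=\int|a_+|^2|\hat u|^2d\xi\ge c\|u\|_{H^m}\|\varphi\|_{H^m}.$$

Now return to $\Omega$. By (2), (3) and a partition of unity, it suffices to prove (13) for $u$ supported in a small ball about $x_0\in\partial\Omega$. Choose coordinates in which the tangent plane at $x_0$ is $x_d=0$. Given $\eta>0$, near $x_0$ the set $\Omega$ coincides with $\{x_d>\gamma(x')\}$, where $\gamma$ has global Lipschitz constant at most $\eta$.

Use the standard regularized flattening
$$\Psi(y)=(y',\,y_d+\gamma_{y_d}(y')),$$
where $\gamma_r$ is the mollification of $\gamma$ at scale $r$. It satisfies $|\partial^\alpha(\Psi-\mathrm{id})|\le C_\alpha\eta\,y_d^{1-|\alpha|}$ for $\alpha\ne0$. For small $\eta$ it maps $\mathbb R_+^d$ diffeomorphically onto $\{x_d>\gamma\}$, with Jacobian $1+O(\eta)$.

For a test function $u$ on $\{x_d>\gamma\}$, write $\tilde u=u\circ\Psi$. The chain rule and the one-dimensional Hardy inequalities give, for $1\le|\alpha|\le m$,
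$$\|(\partial^\alpha u)\circ\Psi-\partial^\alpha\tilde u\|\le C\eta\sum_{1\le j\le|\alpha|}\|y_d^{\,j-|\alpha|}\nabla^j\tilde u\|\le C\eta\|\nabla^{|\alpha|}\tilde u\|.$$
So composition with $\Psi$ identifies the two $H_0^m$ spaces, with uniformly equivalent semiclassical norms. For $u$ supported close enough to $x_0$,
$$\mathfrak b(u,\varphi)=\mathfrak b_0(\tilde u,\tilde\varphi)+O(\eta+h)\|u\|_{H^m}\|\varphi\|_{H^m}.$$
Take $\eta$ small, choose $\tilde\varphi$ as in the model case, and multiply $\varphi$ by a fixed cutoff equal to $1$ near $\operatorname{supp}u$. This proves (13). ∎

### 7.3. Proof of Theorem 3

In each case, finitely many good rays divide the plane into sectors of opening less than $\pi/\rho$. For small $\eta>0$, choose them as follows, using Lemmas 11 and 12 in cases (b)–(d).

* (a) Here $\rho\le1/2$. Take the arguments $\pi\pm\eta$, which are good by openness.
* (b) Here $\rho<1$. Take $\pm(\pi/2+\eta)$.
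* (c) Here $\rho=1$. Take $\pi$ and $\pm(\pi/2-\eta)$. The latter are good because $\pm i$ are good.
* (d) Every direction other than $1$ is good, so the sectors can be made arbitrarily narrow.

On these rays $\Phi(\lambda)=O(1/|\lambda|)$. By Proposition 10 and the Phragmén–Lindelöf principle, $\Phi$ is bounded. Hence it is constant, and the constant is $0$. ∎

### 7.4. Proof of Corollary 4

Since $W_2>W_1$, the statements about eigenvalues follow from Theorems 1 and 2.

Eliminating $v_1$ from (5) shows that the map $v\mapsto v_2-v_1$ identifies the Jordan chains of $\mathcal L$ at $\lambda\ne0$ with those of the pencil
$$(P-\lambda)V^{-1}(P-\lambda(1+V))=(P-\lambda(1+V))V^{-1}(P-\lambda)$$
on $H_0^m$. Up to multiplication by $(1+V^{-1})^{1/2}$, the vectors of these chains are the generalized eigenstates of [1].

The map $v\mapsto v_2-v_1$ takes $\mathcal H$ continuously onto $L^2(\Omega)$. By Theorem 3, it remains only to show that it annihilates the root space at $0$.

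If $\mathcal Lv=0$, then $u=v_2-v_1$ is compactly supported and $Pu=0$ in $\mathbb R^d$. The Fourier transform gives $u=0$. Thus $\ker\mathcal L$ consists of pairs $(z,z)$ with $Pz=0$. If $\mathcal Lv=(z,z)$ for such a pair, then $Pu=Vz$, and
$$\langle Vz,z\rangle=\langle Pu,z\rangle=0.$$
So $z=0$. Hence the root space at $0$ equals $\ker\mathcal L$, on which $v_2-v_1=0$. ∎

## References

1. M. Hitrik, K. Krupchyk, P. Ola, L. Päivärinta, *Transmission eigenvalues for elliptic operators*, arXiv:1007.0503.
2. M. Hitrik, K. Krupchyk, P. Ola, L. Päivärinta, *Transmission eigenvalues for operators with constant coefficients*, arXiv:1004.5105.
3. J. Sylvester, *Discreteness of transmission eigenvalues via upper triangular compact operators*, SIAM J. Math. Anal. 44 (2012).
4. A. García, E. V. Vesalainen, M. Zubeldia, *Discreteness of transmission eigenvalues for higher-order main terms and perturbations*, arXiv:1512.05580.
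5. E. Blåsten, L. Päivärinta, *Completeness of generalized transmission eigenstates*, Inverse Problems 29 (2013), 104002.
6. L. Robbiano, *Spectral analysis of the interior transmission eigenvalue problem*, Inverse Problems 29 (2013), 104001; *Counting function for interior transmission eigenvalues*, arXiv:1310.6273.
7. M. Faierman, *The interior transmission problem: spectral theory*, SIAM J. Math. Anal. 46 (2014).
8. V. Petkov, G. Vodev, *Asymptotics of the number of the interior transmission eigenvalues*, J. Spectr. Theory 7 (2017), 1–31.
9. G. Vodev, *High-frequency approximation of the interior Dirichlet-to-Neumann map and applications to the transmission eigenvalues*, Anal. PDE 11 (2018).
10. J. Fornerod, H.-M. Nguyen, *The Weyl law of transmission eigenvalues and the completeness of generalized transmission eigenfunctions without complementing conditions*, SIAM J. Math. Anal. 55 (2023).
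11. F. Cakoni, M. S. Vogelius, *Transmission eigenvalues and non-scattering*, arXiv:2602.06250.
12. G. Vodev, *Interior transmission problems with coefficients of low regularity*, arXiv:2303.17199.
13. H.-M. Nguyen, Q.-H. Nguyen, *The Weyl law of transmission eigenvalues and the completeness of generalized transmission eigenfunctions*, J. Funct. Anal. 281 (2021), 109146.
14. F. Cakoni, D. Gintides, H. Haddar, *The existence of an infinite discrete set of transmission eigenvalues*, SIAM J. Math. Anal. 42 (2010), 237–255.
15. V. Serov, J. Sylvester, *Transmission eigenvalues for degenerate and singular cases*, Inverse Problems 28 (2012).
16. E. Lakshtanov, B. Vainberg, *Weyl type bound on positive interior transmission eigenvalues*, arXiv:1307.4503; *Sharp Weyl law for signed counting function of positive interior transmission eigenvalues*, arXiv:1401.6213.
17. M. Sh. Birman, M. Z. Solomyak, *Quantitative Analysis in Sobolev Imbedding Theorems and Applications to Spectral Theory*, AMS Transl. (2) 114, 1980.
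18. B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005.
19. I. Gohberg, M. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators*, AMS, 1969.
20. I. Gohberg, M. Krein, *Theory and Applications of Volterra Operators in Hilbert Space*, AMS, 1970.
21. N. Dunford, J. T. Schwartz, *Linear Operators, Part II*, Interscience, 1963.
22. J. Phillips, *Self-adjoint Fredholm operators and spectral flow*, Canad. Math. Bull. 39 (1996), 460–467.
23. W. Kahan, *Spectra of nearly Hermitian matrices*, Proc. Amer. Math. Soc. 48 (1975), 11–17.
24. S. Agmon, *On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems*, Comm. Pure Appl. Math. 15 (1962), 119–147.
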